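\documentclass{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ca}{c_{\mathrm{area}}}
\newcommand{\cs}{c_{\mathrm{sc}}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\title[Sharp Bounds and Expansions for Siegel--Veech Constants]{Sharp Bounds and Complete Large Genus Expansions for Siegel--Veech Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study the Siegel--Veech constants of all nonhyperelliptic components $\fC$ of strata of Abelian differentials. We show that $0<\frac12-\ca(\fC)\le \big(2-\frac{108}{7\pi^2}\big)g^{-1}$ in every genus $g\ge3$, with optimal constant, and we find the components on which $\ca$ is smallest and largest. We also expand the area and saddle connection constants to all orders as $g\to\infty$, uniformly in the orders of the zeros, and show that the area constants of the even and odd components of a stratum differ by $2^{-g}(1+O(g^{-1}))$. The expansions come from an explicit formula, involving only strata of genus less than $g/2$, whose error is $O(g^{1/2}4^{-g})$.
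\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Siegel--Veech Constants}

Let $\alpha=(m_1,\dots,m_n)$ be a partition of $2g-2$, and let $\cH(\alpha)$ be the stratum of Abelian differentials of genus $g$ with labeled zeros of these orders. We write $\nu_1$ for the Masur--Veech volume, normalized as in \cite{EMZ}. By \cite{KZ}, the connected components of a stratum are distinguished by hyperellipticity, which can occur for $\alpha=(2g-2)$ and $\alpha=(g-1,g-1)$, and by spin parity, which is defined when all $m_i$ are even. The nonhyperelliptic components of given parity are denoted by $\cH^{\even}(\alpha)$ and $\cH^{\odd}(\alpha)$.

Fix a component $\fC$. By \cite{EM}, on almost every unit area surface in $\fC$ the number of saddle connections of length at most $L$ joining the first two zeros is asymptotic to $\cs^{m_1,m_2}(\fC)\pi L^2$. Likewise, the total area of the maximal cylinders of circumference at most $L$ is asymptotic to $\ca(\fC)\pi L^2$. These are the \emph{saddle connection} and \emph{area Siegel--Veech constants}. On a union of components we define them by averaging with respect to $\nu_1$. The area constant determines the sum of the nonnegative Lyapunov exponents of the Hodge bundle, through the formula of \cite{EKZ},
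\begin{equation}\label{ekz}
\lambda_1+\dots+\lambda_g=\frac1{12}\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}+\frac{\pi^2}3\ca(\fC).
\end{equation}
Throughout the paper we set
\[
N=\sum_{i=1}^n(m_i+1)=2g-2+n,\qquad n_m=\#\{i:m_i=m\},\qquad \rho_m=\frac{n_m}N .
\]

\subsection{Large Genus Asymptotics}

Eskin--Zorich \cite{EZ} conjectured that $\ca(\fC)$ tends to $\frac12$ uniformly over nonhyperelliptic components. Their exact computations show that $\ca<\frac12$ on these components for $g\le9$. They also report that, in the genera they examined, the minimum is attained on $\cH^{\odd}(2g-2)$ and the maximum on the principal stratum.

The limit was established for the principal stratum by Chen--M\"oller--Zagier \cite{CMZ}, with an expansion to all orders, and for the whole minimal stratum by Sauvaget \cite{S1}. Using the volume asymptotics of \cite{A2}, Aggarwal \cite{A1} then proved for all connected strata that
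\begin{equation}\label{agg}
\ca=\tfrac12+O(g^{-1}),\qquad \cs^{m_1,m_2}=(m_1+1)(m_2+1)\big(1+O(g^{-1})\big).
\end{equation}

Chen--M\"oller--Sauvaget--Zagier \cite{CMSZ} improved the first estimate to $\frac12-\frac1{2N}+O(g^{-2})$ for whole strata. They showed that the second is an exact equality if homologous saddle connections are counted once; the contributions of the various multiplicities are surveyed by Randecker \cite{R}. They also proved that the even and odd volumes have ratio $1+O(g^{-1})$, and suggested that the same should follow for the area constants. Sauvaget \cite{S2} expanded the volumes to any order $r$, under the hypothesis that $m_i+1\ge r$ for all $i$, and remarked that his arguments extend to area constants and spin components.

Exact formulas for the spin components were found in \cite{CMSZ}, by van Ittersum--Sauvaget \cite{IS}, and by Bud--Politopoulos--Velstra \cite{BPV}. Most recently, Chen \cite{C} obtained effective estimates for the area constants of whole strata, by using the positivity of the recursions of \cite{CMSZ} to propagate bounds from the minimal and principal strata. His application avoids estimates on individual components.

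\subsection{Results}

Our first theorem holds in every genus and on every nonhyperelliptic component. It gives the sign of the error in the first estimate of \eqref{agg}, and the best constant in that estimate over these components.

\begin{thm}\label{bounds}
Let $g\ge3$, and let $\fC$ range over the nonhyperelliptic components of all strata of genus $g$. Then
\[
0<\frac12-\ca(\fC)\le\frac{C_0}{g},\qquad C_0=2-\frac{108}{7\pi^2}=0.4367\ldots,
\]
with equality only for $\fC=\cH^{\odd}(6)$. The minimum of $\ca(\fC)$ is attained only on $\cH^{\odd}(2g-2)$. The maximum is attained only on $\cH(1^{2g-2})$ if $g\notin\{4,5\}$, and only on $\cH^{\even}(2^{g-1})$ if $g\in\{4,5\}$. Moreover, merging two parts of $\alpha$ strictly decreases $\ca(\cH(\alpha))$.
\end{thm}

The next theorem extends both estimates in \eqref{agg} to all orders, with no hypothesis on the zeros.

\begin{thm}\label{expansion}
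There are polynomials $P_j$ and $Q_j^{m_1,m_2}$ in $\mathbb Q[\pi^2][\rho_1,\rho_2,\dots]$ such that, for every $J\ge0$ and every nonhyperelliptic component $\fC$ of any stratum $\cH(\alpha)$,
\[
\ca(\fC)=\sum_{j=0}^J\frac{P_j}{N^j}+O_J(g^{-J-1}),\qquad
\frac{\cs^{m_1,m_2}(\fC)}{(m_1+1)(m_2+1)}=\sum_{j=0}^J\frac{Q_j^{m_1,m_2}}{N^j}+O_J(g^{-J-1}).
\]
The implied constants depend only on $J$, and $P_j$ involves only $\rho_1,\dots,\rho_{j-1}$. In particular,
\begin{align}
\ca(\fC)&=\frac12-\frac1{2(N-1)}-\frac{\pi^2\,(2+8\rho_1+8\rho_1^2+3\rho_2)}{12N^3}+O(g^{-4}),\label{area3}\\
\frac{\cs^{m_1,m_2}(\fC)}{(m_1+1)(m_2+1)}&=1+\frac{\pi^2}{6(N-1)(N-2)}+O(g^{-4}).\label{sc3}
\end{align}
\end{thm}

On the principal stratum $\rho_1=\frac12$, and \eqref{area3} reduces to the first four terms of the expansion in \cite{CMZ}.

These expansions follow from a formula with exponentially small error. For a union $\fX$ of components of $\cH(\alpha)$, set
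\[
w_\fX=\frac12\,\nu_1(\fX)\prod_{i=1}^n(m_i+1),\qquad \dot w_\fX=\ca(\fX)\,w_\fX .
\]
For $0\le h<g$, an \emph{$h$-cluster} is a sequence $(g_1,S_1),\dots,(g_r,S_r)$ with $r\ge0$ and the following properties. The $g_i$ are positive integers with sum $h$, the $S_i$ are disjoint and possibly empty subsets of $\{1,\dots,n\}$, and each $l_i=2g_i-1-\sum_{j\in S_i}m_j$ is positive. Let $\cH_i$ be the stratum of genus $g_i$ whose zeros have orders $l_i-1$ and $(m_j)_{j\in S_i}$; a zero of order $0$ is a marked point. Put $N_i=2g_i-1+|S_i|$, and give the cluster the weight
\[
\gamma=\frac{(-1)^r}{r!}\,\frac{(N-1-N_1-\dots-N_r)!}{(N-1)!}\prod_{i=1}^rl_i\,(N_i-1)!.
\]
Summing over all $h$-clusters with $0\le h<g/2$, define
\[
W=\sum\gamma\prod_{i=1}^rw_{\cH_i},\qquad \dot W=\sum\gamma\prod_{i=1}^rw_{\cH_i}\cdot\sum_{i=1}^r\ca(\cH_i).
\]

\begin{thm}\label{formula}
As $g\to\infty$, uniformly in $\alpha$, we have $W=1+O(g^{-1})$ and
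\[
\nu_1(\cH(\alpha))\prod_{i=1}^n(m_i+1)=4W+O(g^{1/2}4^{-g}),\qquad
\ca(\cH(\alpha))=\frac12+\frac{\dot W}W+O(g^{1/2}4^{-g}).
\]
\end{thm}

Spin parity is invisible in Theorem \ref{expansion}. The following result gives its exact order of magnitude.

\begin{thm}\label{spin}
As $g\to\infty$, uniformly over all $\alpha$ with even parts,
\begin{align*}
\ca(\cH^{\even}(\alpha))-\ca(\cH^{\odd}(\alpha))&=2^{-g}\Big(1+\frac{\pi^2-6}{2N}+O(g^{-2})\Big),\\
\frac{\nu_1(\cH^{\even}(\alpha))}{\nu_1(\cH^{\odd}(\alpha))}&=1-2^{1-g}\Big(1+\frac{\pi^2}{2N}+O(g^{-2})\Big).
\end{align*}
\end{thm}

By \eqref{ekz}, each of these statements about $\ca$ is also one about sums of Lyapunov exponents. For instance, the sum on $\cH^{\even}(\alpha)$ exceeds that on $\cH^{\odd}(\alpha)$ by $\frac{\pi^2}3 2^{-g}(1+O(g^{-1}))$. We do not determine the best constant valid in all genera for $\cs$, nor do we claim that the error in Theorem \ref{formula} is optimal.

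The known recursions express volumes, area constants and their spin refinements through a single family of polynomials. The main new step is an exact formula for the partial derivatives of these polynomials (Proposition \ref{derivative}). As in \cite{A1,A2,S2}, the resulting sums are dominated by terms in which one piece carries almost all of the genus. For Theorem \ref{bounds} we use the positivity of the recursion, as in \cite{C}, whose estimates may overlap with the part of our argument that concerns whole strata. Here we apply it to the individual components.

Section \ref{prelim} collects the results we quote and some elementary estimates, and Section \ref{poly} analyzes the polynomials. The saddle connection constant is treated in Section \ref{saddle} and the area constant in Section \ref{area}. Theorem \ref{bounds} is proved in Section \ref{allgenus}.

\section{Miscellaneous Preliminaries}\label{prelim}

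\subsection{Notation}

A \emph{profile} is a nonempty tuple $k=(k_1,\dots,k_n)$ of positive integers with sum $N$ such that $g=(N-n+2)/2$ is an integer. It corresponds to the stratum with $m_i=k_i-1$. For $S\subseteq\{1,\dots,n\}$, let $k_S=(k_j)_{j\in S}$. If all $k_i$ are odd, the \emph{parity loci} $\cH^+$ and $\cH^-$ are the unions of all even and of all odd components, hyperelliptic ones included. We write $(a)_j=a(a-1)\cdots(a-j+1)$. Compositions have positive parts.

Suppose $n\ge2$. A \emph{splitting} of $k$ of length $p$ consists of compositions $(a_1',\dots,a_p')$ of $k_1$ and $(a_1'',\dots,a_p'')$ of $k_2$, and an ordered partition of $\{3,\dots,n\}$ into possibly empty sets $S_1,\dots,S_p$, such that each \emph{piece}
\[
k^{(i)}=(a_i'+a_i''-1,\,k_{S_i})
\]
is a profile. If $k^{(i)}$ has genus $g_i$ and sum $N_i$, then $\sum g_i=g$ and $N_i=2g_i-1+|S_i|$. The splitting has weight
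\[
\kappa=\frac{N_1!\cdots N_p!}{p\,(N-1)!}.
\]
The only splitting of length one merges the first two zeros, and it has $\kappa=1$.

\subsection{Recursions for Volumes and Siegel--Veech Constants}

Let $x=(x_1,x_2,\dots)$ be indeterminates. Define polynomials $w(k;x)$, for $n=1$ and $n\ge2$ respectively, by
\begin{gather}
[u^g]\Big(1+\sum_{h\ge1}(2h-1)!\,w(2h-1;x)\,u^h\Big)^{2g}=(2g)!\,x_g\qquad(g\ge1),\label{init}\\
w(k;x)=\sum_{\text{splittings}}\kappa\prod_{i=1}^pw(k^{(i)};x).\label{rec}
\end{gather}
If $x_h$ is given weight $h$, then $w(k;x)$ is homogeneous of weight $g$.

Let $\fz_h=(2-4^{1-h})\zeta(2h)$ be the coefficient of $y^{2h}$ in $\pi y/\sin\pi y=\prod_j(1-y^2/j^2)^{-1}$. Thus $\fz_0=1$, the sequence increases, and $2-2\cdot4^{-h}<\fz_h<2$. Set
\[
x_h(s)=\fz_h+\frac s2\,\fz_{h-1},\qquad \tilde x_h(s)=-2\zeta(2h)-s\,\mathbf 1_{h=1}.
\]

\begin{prop}[{\cite{EMZ,S1,CMSZ,IS}}]\label{known}
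Let $\cH$ be the stratum with profile $k$. In the statements about $\cH^\pm$, assume that all $k_i$ are odd.
\begin{enumerate}
\item $w(k;x(s))\equiv w_\cH+s\dot w_\cH \pmod{s^2}$.
\item $2^{-g}w(k;\tilde x(s))\equiv(w_{\cH^+}-w_{\cH^-})+s(\dot w_{\cH^+}-\dot w_{\cH^-})\pmod{s^2}$.
\item If $n\ge2$, then, summing over splittings,
\begin{align*}
\cs^{m_1,m_2}(\cH)\,w_\cH&=k_1k_2\sum p\,\kappa\prod_iw(k^{(i)};x(0)),\\
\cs^{m_1,m_2}(\cH^+)\,w_{\cH^+}-\cs^{m_1,m_2}(\cH^-)\,w_{\cH^-}&=2^{-g}k_1k_2\sum p\,\kappa\prod_iw(k^{(i)};\tilde x(0)).
\end{align*}
\end{enumerate}
\end{prop}

The first part is \cite[Theorem 1.6]{S1} together with \cite[Theorem 1.2 and Section 10]{CMSZ}. In the second part, the constant term is from \cite[Sections 6 and 11]{CMSZ} and the linear term is from \cite[Section 2]{IS}. The case $n=1$ is stated in the form \eqref{init} in the introduction of \cite{BPV}. These sources absorb a factor $(2\pi\mathrm i)^{2g}$ into their normalization. The third part is the principal boundary formula of \cite[Sections 9 and 10]{EMZ}, in which the parities of the pieces add; see also \cite[Section 8]{CMSZ}.

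The hyperelliptic volumes \cite{AEZ} and area constants \cite{EKZ} can be written as follows. Put
\[
\mathsf a(y)=\arcsin y+\frac{s\,y^3}{2\pi^2\sqrt{1-y^2}}.
\]
For the hyperelliptic components of $\cH(2g-2)$ and $\cH(g-1,g-1)$ respectively, $w+s\dot w$ is congruent modulo $s^2$ to
\begin{equation}\label{hyp}
\frac{\pi^{2g}}{(2g-1)!}\,[y^{2g+1}]\,\mathsf a(y)\qquad\text{and}\qquad \frac{\pi^{2g}}{(2g-1)!}\,[y^{2g+2}]\,\frac{\mathsf a(y)^2}2 .
\end{equation}
We regard $\cH(0)$, $\cH(2)$ and $\cH(1,1)$ as hyperelliptic. Both $w$ and $\dot w$ are at most $\pi^{2g}/(2g-1)!$. The two area constants are $\frac{g(2g+1)}{(2g-1)\pi^2}$ and $\frac{(g+1)(2g+1)}{2g\pi^2}$. They always exceed $\frac14$, exceed $0.42$ for $g=3$, and exceed $\frac12$ for $g\ge4$. The parity of a hyperelliptic component, when defined, is that of $\lfloor(g+1)/2\rfloor$ \cite{KZ}. Finally, $\cs\le g\,k_1k_2$ on these components, since configurations of homologous saddle connections have total constant $k_1k_2$ \cite{CMSZ} and at most $g$ members.

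\subsection{Estimates}

Let $\theta_0,\dots,\theta_r>0$ have sum $\theta$. Adding one element at a time shows that
\begin{equation}\label{urn}
\sum_{S_0\sqcup\dots\sqcup S_r=\{1,\dots,n\}}\ \prod_{i=0}^r\Gamma(\theta_i+|S_i|)=\frac{\Gamma(\theta+n)}{\Gamma(\theta)}\prod_{i=0}^r\Gamma(\theta_i).
\end{equation}

Let $\sigma_r(h)$ be the sum of $\prod(2h_i-1)!$ over the compositions of $h$ of length $r$. Then
\begin{equation}\label{sigma}
\sigma_r(h)\le2.3^{\,r-1}(2h-2r+1)!\qquad(1\le r\le h).
\end{equation}
Indeed, for $r=2$ and $h\ge3$, the two outer terms equal $(2h-3)!$. The others total at most $6(h-3)(2h-5)!\le0.3\,(2h-3)!$. For $r>2$, induction gives $\sigma_r(h)\le2.3^{\,r-2}\sigma_2(h-r+2)$.

For $K\ge1$ and a composition $(g_1,\dots,g_r)$ of $g$, set
\[
\fm_K(g_1,\dots,g_r)=\frac{(Kg)^{r-1}}{(2g-1)!}\prod_{i=1}^r(2g_i-1)!.
\]

\begin{lem}\label{tails}
Fix $K$. There is a constant $C$ such that the following hold.
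\begin{enumerate}
\item For $1\le h<g$, the sum of $\fm_K$ over compositions having a part equal to $g-h$ is at most $\epsilon_h=C\binom{2g-2}{2h-1}^{-1}+(C/g)^h$.
\item The sum of $\fm_K$ over compositions with all parts at most $g/2$ is $O(g^{1/2}4^{-g})$.
\item We have $\sum_{J<h<g/2}\epsilon_h=O_J(g^{-J-1})$ and $\sum_{1\le h<g/2}4^h\epsilon_h=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $g$ is large. Set $\Lambda(0)=1$ and $\Lambda(h)=\sum_{r\ge1}(2Kg)^r\sigma_r(h)$ for $h\ge1$. By \eqref{sigma} and the log-convexity of the summands in $r$,
\[
\Lambda(h)\le\sum_{r=1}^h2^{-r}(10Kg)^r(2h-2r+1)!\le10Kg\,\Gamma(2h)+(10Kg)^h .
\]
Since $(a)_j\ge(a/e)^j$ for $j\le a$, it follows for $a\in\{g,2g\}$ and $2\le 2h<a$ that
\begin{equation}\label{lambda}
\Lambda(h)\frac{\Gamma(a-2h)}{\Gamma(a)}\le C\binom{a-2}{2h-1}^{-1}+\Big(\frac Cg\Big)^h .
\end{equation}
A distinguished part can be inserted among $r$ others in $r+1\le2^r$ ways. So the case $a=2g$ gives the first statement.

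For the second, cut a composition just before and just after the part at which its partial sums first exceed $g/2$. This bounds the sum by
\[
\frac6{g\,\Gamma(2g)}\sum\Lambda(A)\Lambda(B)\Lambda(D),
\]
taken over $0\le A\le B\le D\le g/2$ with $A+B+D=g$. Here $A\le g/3$ and $B\ge g/4$, so log-convexity gives
\[
\Lambda(B)\Lambda(D)\le Cg^2\,\Gamma(2B)\Gamma(2D)\le Cg^2\,\Gamma(g-2A)\Gamma(g).
\]
Given $A$, there are at most $A+1$ pairs $(B,D)$. For $1\le A\le g/3$ we have $\binom{g-2}{2A-1}\ge(4/3)^{2A-1}$. Hence \eqref{lambda} with $a=g$ shows that $\sum_A(A+1)\Lambda(A)\Gamma(g-2A)/\Gamma(g)=O(1)$. The total is therefore $O(g\,\Gamma(g)^2/\Gamma(2g))=O(g^{1/2}4^{-g})$.

For the third statement, note that $\binom{2g-2}{2h-1}$ increases with $h$ for $h<g/2$, and that it is at least $\binom{4h}{2h-1}\ge16^h/(Ch)$ in this range.
\end{proof}

\section{Analysis of the Volume Polynomials}\label{poly}

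\subsection{A Generating Function}\label{gen}

We first solve \eqref{init} and \eqref{rec} through a system of constant term equations. The argument uses the standard formalism of Faber polynomials for the dispersionless KP hierarchy; see, for instance, \cite{KP}.

Let $R=\mathbb Q[x]$. We work in the ring $R((z^{-1}))[[t_1,t_2,\dots]]$, and we write $\langle\phi\rangle=[z^0]\phi$ and $\partial_k=\partial/\partial t_k$. There are unique $F_l\in R[[t]]$ such that
\begin{equation}\label{hj}
E=z-\sum_{k\ge1}t_kz^k+\sum_{l\ge1}lF_lz^{-l}\qquad\text{satisfies}\qquad\langle E^j\rangle=j!\,x_{j/2}\quad(j\ge1),
\end{equation}
where $x_{j/2}=0$ for odd $j$. Indeed, modulo $t$, the quantity $\langle E^{l+1}\rangle$ equals $l(l+1)F_l$ plus a polynomial in the earlier $F_{l'}$. So one can solve by induction on the degree in $t$ and then on $l$.

Let $\mathcal P$ be the ring of all $\Phi(E)$ with $\Phi\in R[y][[t]]$. The same triangularity gives two facts.
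\begin{enumerate}
\item[(i)] An element of $\mathcal P$ is determined by its part containing the nonnegative powers of $z$, and this part can be prescribed freely. Define $\Phi_k$ by $\Phi_k(E)=z^k+O(z^{-1})$.
\item[(ii)] If $\phi=O(z^{-1})$ and $\langle E^j\phi\rangle=0$ for all $j\ge1$, then $\phi=0$.
\end{enumerate}

Differentiating \eqref{hj} gives $\langle E^j\partial_kE\rangle=0$. Also $\langle\phi\,z\partial_z\psi\rangle=0$ for all $\phi,\psi\in\mathcal P$. Applying (ii) to $k\partial_kE+z\partial_z\Phi_k(E)$ thus yields
\begin{equation}\label{flow}
k\,\partial_kE=-z\partial_z\Phi_k(E),\qquad\text{that is,}\qquad\Phi_k(E)=z^k+k\sum_l\partial_kF_l\,z^{-l}.
\end{equation}
Now $\langle\Phi_l(E)\,z\partial_z\Phi_k(E)\rangle=0$ reads $\partial_kF_l=\partial_lF_k$. Hence $F_l=\partial_lF$ for some $F\in R[[t]]$. Put $B(k)=\partial_{k_1}\cdots\partial_{k_n}F|_{t=0}$.

\begin{lem}\label{identify}
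We have $B(k)=(N-1)!\,w(k;x)$ if $k$ is a profile, and $B(k)=0$ otherwise. Furthermore, $w(k;x)$ is symmetric in the $k_i$ and is unchanged by appending an entry equal to $1$.
\end{lem}

\begin{proof}
Let $\Pi(z)=\Phi_1(E)=z+\sum_l\partial_1F_l\,z^{-l}$. By (i),
\begin{equation}\label{string}
E=\Pi-\sum_kt_k\Phi_k(E).
\end{equation}
Comparing coefficients of $z^{-l}$ gives $lF_l=\partial_1F_l-\sum_kkt_k\partial_kF_l$, and so $B(1,k)=N\,B(k)$.

Define polynomials $\Psi_k$ by $\log\big((\Pi(v)-y)/v\big)=-\sum_k\Psi_k(y)v^{-k}/k$. Then
\[
\sum_k\frac{\Psi_k(\Pi(z))-z^k}k\,v^{-k}=-\log\frac{\Pi(v)-\Pi(z)}{v-z}=-\log\Big(1-\sum_{a',a''\ge1}\partial_1F_{a'+a''-1}\,v^{-a'}z^{-a''}\Big).
\]
The right side is $O(z^{-1})$, so $\Psi_k(\Pi)=\Phi_k(E)$ by (i). The left side is therefore $\sum_{k,l}\partial_k\partial_lF\,v^{-k}z^{-l}$. Extract the coefficient of $v^{-k_1}z^{-k_2}$ and apply $\partial_{k_3}\cdots\partial_{k_n}$ at $t=0$. Since $B(1,k^{(i)})=N_iB(k^{(i)})$, this shows that $B(k)/(N-1)!$ satisfies \eqref{rec}, summed at first over all pieces, whether profiles or not.

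At $t=0$, the series $E$ is odd in $z$ by uniqueness, and \eqref{hj} becomes \eqref{init}. The lemma follows by induction on $n$.
\end{proof}

\subsection{An Exact Formula for the Derivatives}

For a profile $k$ and $0\le h<g$, define
\[
\tau_h(k;x)=\sum_{h\text{-clusters}}\gamma\prod_{i=1}^rw\big((l_i,k_{S_i});x\big).
\]
In particular, $\tau_0=1$.

\begin{prop}\label{derivative}
For $1\le j\le g$, we have $\partial w(k;x)/\partial x_j=\tau_{g-j}(k;x)$.
\end{prop}

\begin{proof}
Let $X=z-E$, and let $Z(y)$ be the inverse series of $E$, so that $Z=y+X(Z)$. Lagrange inversion gives
\begin{equation}\label{lagrange}
\log\frac{Z(y)}y=\sum_{q\ge1}\frac1{q!}\,\partial_y^{q-1}\frac{X(y)^q}y .
\end{equation}
Each coefficient here is a finite sum, because $X=O(z^{-1})$ modulo $t$. Differentiating $E(Z(y))=y$ and using \eqref{flow}, we find $\partial_k\log Z=\Phi_k'(y)/k$.

Let $D=\partial/\partial x_j$. By \eqref{hj}, $\langle E^iDE\rangle=(2j-1)!\,\mathbf 1_{i=2j-1}$. Since $DE=\sum_ll\,DF_l\,z^{-l}$, it follows that
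\[
k\,DF_k=\langle\Phi_k(E)\,DE\rangle=(2j-1)!\,[y^{2j-1}]\Phi_k=(2j-2)!\,[y^{2j-2}]\Phi_k' .
\]
Thus $DF$ and $(2j-2)!\,[y^{2j-2}]\log(Z/y)$ have the same $t$-derivatives. By \eqref{lagrange},
\[
DB(k)=\partial_{k_1}\cdots\partial_{k_n}\Big|_{t=0}\ \sum_{q\ge1}(q+2j-3)!\,[z^{q+2j-2}]\frac{X^q}{q!}.
\]

Recall that $X=\sum t_kz^k-\sum lF_lz^{-l}$. Suppose that the derivatives indexed by $S_0$ act on factors $\sum t_kz^k$. Suppose also that the remaining $r=q-|S_0|$ factors are $-l_iF_{l_i}z^{-l_i}$ and receive the derivatives indexed by $S_1,\dots,S_r$. The resulting term of $X^q/q!$ is
\[
\frac{(-1)^r}{r!}\,z^{N-\sum N_i}\prod_{i=1}^rl_i\,B(l_i,k_{S_i}),
\]
where $N_i$ is the sum of the profile $(l_i,k_{S_i})$. If this profile has genus $g_i$, then $N-\sum N_i=q+2(g-\sum g_i)-2$. So the term contributes exactly when $\sum g_i=g-j$, and then $(q+2j-3)!=(N-1-\sum N_i)!$. Dividing by $(N-1)!$ completes the proof.
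\end{proof}

\subsection{Asymptotics}

Let $|w|$ be the polynomial obtained from $w$ by taking absolute values of coefficients, and let $\preceq$ denote coefficientwise inequality. Set $\xi(u)=\sum_{h\ge1}(2h-1)!\,x_hu^h$.

\begin{lem}\label{majorant}
For every profile $k$ of genus $g$, we have $|w(k;x)|\preceq\sum\fm_{22}(g_1,\dots,g_r)\,x_{g_1}\cdots x_{g_r}$, where the sum is over compositions of $g$.
\end{lem}

\begin{proof}
Fix $G$, and let $\Omega=\sum_{r\ge1}\frac{r^{r-1}}{r!}(8G)^{r-1}\xi^r$, so that $\Omega=\xi e^{8G\Omega}$. We show by induction on $g\le G$ that $\Gamma(2g)|w(k;x)|\preceq[u^g]\Omega$. The lemma follows on taking $G=g$, since $r^{r-1}/r!\le e^{r-1}$ and $8e<22$.

For $g=1$ we have $w=x_1$. For $g\ge2$ we may delete the entries equal to $1$, and then $N\le4g-4$. Let $1\le h<g$ and $j=g-h$. In the weight of an $h$-cluster,
\[
l_i(N_i-1)!\le\Gamma(2g_i+|S_i|),\qquad\Big(N-1-\sum N_i\Big)!=\Gamma(2j-2+r+|S_0|),
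\]
where $S_0$ is the complement of $\bigcup S_i$. The induction hypothesis and \eqref{urn} give
\[
|\tau_h|\preceq\sum_{r=1}^h\frac{\Gamma(N+r)\,\Gamma(2j-2+r)}{r!\,\Gamma(N)\,\Gamma(2g-2+r)}\,[u^h]\Omega^r\preceq\sum_{r=1}^h\frac{2^r\,\Gamma(2j-2+r)}{r!\,\Gamma(2g-2)}\,[u^h]\Omega^r .
\]
We have $j\,\Gamma(2j-2+r)\le(2g)^{r-1}\Gamma(2j)$ and $\Gamma(2g)\le4g^2\,\Gamma(2g-2)$. Therefore
\[
\frac jg\,\Gamma(2g)\,|\tau_h|\preceq\Gamma(2j)\,[u^h]e^{8G\Omega},
\]
and this also holds for $h=0$. Euler's identity and Proposition \ref{derivative} give $g\,w=\sum_jj\,x_j\tau_{g-j}$. Hence $\Gamma(2g)|w|\preceq[u^g]\xi e^{8G\Omega}=[u^g]\Omega$.
\end{proof}

Set $W(x)=\sum_{0\le h<g/2}\tau_h(k;x)$. By Proposition \ref{known}, $W(x(s))\equiv W+s\dot W\pmod{s^2}$.

\begin{prop}\label{asym}
Assume that all $k_i\ge2$. Uniformly in $k$ and in complex $s$ with $|s|\le1$,
\begin{equation}\label{main}
w(k;x(s))=(2+s)\,W(x(s))+O(g^{1/2}4^{-g}),\qquad w(k;\tilde x(s))=-2\,W(\tilde x(s))+O(g^{1/2}4^{-g}).
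\end{equation}
Moreover, there are polynomials $W_j\in\mathbb Q[x,\rho_1,\dots,\rho_{j-1}]$ such that, uniformly for $\sup_h|x_h|\le5$,
\begin{equation}\label{wexp}
W(x)=1+\sum_{j=1}^J\frac{W_j}{N^j}+O_J(g^{-J-1}).
\end{equation}
The first terms are given by
\begin{equation}\label{logw}
\log W(x)=-\frac{x_1}{N-1}+\frac1{N^3}\Big(\frac{x_1^2}2-\Big(6x_2-\frac{3x_1^2}2\Big)(1+\rho_2)-(12x_2-2x_1^2)(\rho_1+\rho_1^2)\Big)+O(g^{-4}).
\end{equation}
\end{prop}

\begin{proof}
Let $\sup_h|x_h|\le5$, which holds for $x(s)$ and $\tilde x(s)$. A monomial of weight $g$ contains at most one factor $x_j$ with $j>g/2$. By Proposition \ref{derivative}, the monomials of $w(k;x)$ containing such an $x_j$ sum to $x_j\tau_{g-j}$. Lemma \ref{majorant} and Lemma \ref{tails}, with $K=110$, then give
\[
w(k;x)=\sum_{0\le h<g/2}x_{g-h}\,\tau_h(k;x)+O(g^{1/2}4^{-g}),\qquad|\tau_h(k;x)|\le\epsilon_h\quad(1\le h<g/2).
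\]
Now $x_{g-h}(s)=2+s+O(4^{h-g})$ and $\tilde x_{g-h}(s)=-2+O(4^{h-g})$. So \eqref{main} follows from Lemma \ref{tails}(3).

The same lemma shows that the terms of $W(x)$ with $h>J$ total $O_J(g^{-J-1})$. For $h\le J$, sort the $h$-clusters according to the $g_i$ and the multisets $\{m_j\}_{j\in S_i}$. There are finitely many types, independently of $\alpha$, because $m_j\ge1$ and $l_i\ge1$. A type that uses $e_m$ zeros of order $m$, with $e=\sum e_m$, contributes a fixed element of $\mathbb Q[x]$ times
\[
\frac{\prod_m(n_m)_{e_m}}{(N-1)_{2h-r+e}}=N^{r-2h}\prod_m\prod_{i=0}^{e_m-1}\Big(\rho_m-\frac iN\Big)\prod_{i=1}^{2h-r+e}\Big(1-\frac iN\Big)^{-1}.
\]
Here $2h-r\ge h$, and $2h-r\ge m+1$ whenever $e_m>0$. Since $0\le\rho_m\le1$ and $g<N<4g$, this proves \eqref{wexp}.

The types with $2h-r\le3$ consist of at most three tori, or of one of the genus two profiles $(3)$, $(1,3)$, $(2,2)$, $(1,2,2)$. Thus
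\[
W(x)=1-\frac{x_1}{N-1}+\frac{x_1^2}{2(N-1)_2}-\frac{x_1^3/6+3B(3)(1+\rho_2)+2B(2,2)(\rho_1+\rho_1^2)}{N^3}+O(g^{-4}).
\]
Inserting $B(3)=2x_2-x_1^2/2$ and $B(2,2)=6x_2-x_1^2$ gives \eqref{logw}.
\end{proof}

\begin{rem}
Taking $s=0$ gives a complete expansion of the volumes of all strata. When all zeros are large, it depends only on $N$. Its second order term then differs from the one displayed in the arXiv version of \cite{S2}, which also involves $g$.
\end{rem}

\section{Asymptotics for the Saddle Connection Siegel--Veech Constant}\label{saddle}

Here we prove the statements about $\cs$ in Theorem \ref{expansion}. We may assume that $g$ is large. Abbreviate $w(k)=w(k;x(0))$. By \eqref{rec} and Proposition \ref{known},
\begin{equation}\label{scsum}
\frac{\cs^{m_1,m_2}(\cH(\alpha))}{k_1k_2}=1+\frac1{w(k)}\sum_{\text{splittings}}(p-1)\,\kappa\prod_{i=1}^pw(k^{(i)}).
\end{equation}

Fix the genera $g_1,\dots,g_p$ of the pieces. The sets $S_i$ determine the sums $a_i'+a_i''\le2g$, so each choice of these sets occurs in at most $(2g)^{p-1}$ splittings. Applying \eqref{urn} to a set of $n-2$ elements, we find that the sum of $p\kappa$ over all splittings with these genera is at most $\fm_2(g_1,\dots,g_p)$.

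By Proposition \ref{asym}, the values $w(\cdot\,;x(0))$ and $w(\cdot\,;\tilde x(0))$ are uniformly bounded. Lemma \ref{tails} therefore has two consequences. First, the second expression in Proposition \ref{known}(3) is $O(2^{-g}k_1k_2)$. Together with \eqref{main} and the hyperelliptic bounds, this shows that $\cs/(k_1k_2)$ changes by $O(2^{-g})$ when $\cH(\alpha)$ is replaced by a nonhyperelliptic component. Second, the splittings with all $g_i<g-J$ contribute $O_J(g^{-J-1})$ to \eqref{scsum}.

Each remaining splitting has one large piece $k'$, of genus $g-h$ with $1\le h\le J$. Sort these splittings by $p$, the position of $k'$, and the data $(a_i',a_i'',\{m_j\}_{j\in S_i})$ of the other pieces. There are again finitely many types. A type is allowed when the $a_i'$ and $a_i''$ of the small pieces sum to less than $k_1$ and $k_2$ respectively. If its sets $S_i$ use $e_m$ zeros of order $m$, with $e=\sum e_m$, it then contributes a fixed element of $\mathbb Q[\pi^2]$ times
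\begin{equation}\label{sctype}
\frac{\prod_m(n_m-\mathbf 1_{m=m_1}-\mathbf 1_{m=m_2})_{e_m}}{(N-1)_{2h+e}}\cdot\frac{w(k')}{w(k)}.
\end{equation}

Delete the first entry of $k'$ if it equals $1$. The values of $N$ and of the $n_m$ for $k'$ differ from those for $k$ by amounts bounded in terms of $J$. For $m\le J$, these differences are determined by the type and by $\min(m_i,C_J)$ for $i=1,2$, where $C_J$ is a constant depending only on $J$. Applying \eqref{main} and \eqref{wexp} to $k$ and $k'$ now expands \eqref{sctype} in the required form, with an error that is uniform in $m_1$ and $m_2$.

Finally, \eqref{sctype} is $O(g^{-2h})$. For $h=1$ there are two splittings, each with a torus $k^{(i)}=(1)$ as its small piece. Together they contribute
\[
\frac{\zeta(2)}{(N-1)(N-2)}\cdot\frac{w(k')}{w(k)} .
\]
By \eqref{logw}, the last ratio is $1+O(g^{-2})$. This proves \eqref{sc3}. \qed

\section{Asymptotics for the Area Siegel--Veech Constant}\label{area}

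The errors in Proposition \ref{asym} are holomorphic and uniformly bounded for $|s|\le1$. By Cauchy's estimate, the expansions there may be differentiated at $s=0$.

\begin{proof}[Proof of Theorem \ref{formula}]
By Proposition \ref{known} and \eqref{main}, we have $w_{\cH(\alpha)}=2W$ and $\dot w_{\cH(\alpha)}=W+2\dot W$, both up to $O(g^{1/2}4^{-g})$. By \eqref{wexp}, $W=1+O(g^{-1})$ and $\dot W=O(g^{-1})$. Dividing proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Let $c=\ca(\cH(\alpha))$, and set
\[
\delta=\frac{w_{\cH^-}-w_{\cH^+}}{w_{\cH(\alpha)}},\qquad\tilde c=\frac{\dot w_{\cH^-}-\dot w_{\cH^+}}{w_{\cH^-}-w_{\cH^+}} .
\]
By \eqref{logw}, up to errors $O(g^{-2})$,
\[
W(x(s))=1-\frac{\zeta(2)+s/2}N,\qquad W(\tilde x(s))=1+\frac{2\zeta(2)+s}N .
\]
So Proposition \ref{known} and \eqref{main} give
\[
\delta=2^{-g}\Big(1+\frac{\pi^2}{2N}+O(g^{-2})\Big),\qquad c-\tilde c=\frac12-\frac3{2N}+O(g^{-2}).
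\]
The theorem follows for the parity loci from the identities
\begin{equation}\label{pm}
\frac{w_{\cH^+}}{w_{\cH^-}}=\frac{1-\delta}{1+\delta},\qquad\ca(\cH^\pm)=c\pm\frac{\delta\,(c-\tilde c)}{1\mp\delta}.
\end{equation}
Removing a hyperelliptic component changes these quantities by $O(\pi^{2g}/(2g-1)!)$, which is negligible.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{expansion}]
By \eqref{pm} and \eqref{hyp}, every nonhyperelliptic component satisfies $\ca(\fC)=\ca(\cH(\alpha))+O(2^{-g})$. By Theorem \ref{formula}, it therefore suffices to expand $\frac12+\partial_s\log W(x(s))|_{s=0}$, which is done by \eqref{wexp}. To obtain \eqref{area3}, differentiate \eqref{logw} using $x_1(0)=\frac{\pi^2}6$, $x_1'(0)=\frac12$ and $x_2'(0)=\frac{\pi^2}{12}$.
\end{proof}

\section{Bounds in Every Genus}\label{allgenus}

In this section we abbreviate $c=\ca$. We first reduce Theorem \ref{bounds} to the three families $(2g-2)$, $(2^{g-1})$ and $(1^{2g-2})$. We then prove it assuming an explicit estimate, which is established in Section \ref{numerics}.

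\subsection{An Averaging Identity}

\begin{lem}\label{average}
Let $\alpha$ have $n\ge2$ positive parts. Let $\fX$ be $\cH(\alpha)$, a nonempty parity locus in it, or a nonhyperelliptic component of it. Then $c(\fX)$ is an average, with positive weights, of sums $c(\fC_1)+\dots+c(\fC_p)$, where the $\fC_i$ are components of the pieces of a splitting. At least one term has $p\ge2$. If $\fX$ is a whole stratum or a parity locus, then the terms with $p=1$ combine to a multiple of $c(\fX')$, where $\fX'$ is the corresponding locus with the first two zeros merged.
\end{lem}

\begin{proof}
Evaluate \eqref{rec} at $x(s)$ and decompose each piece into components. Modulo $s^2$, this writes $w_\fX+s\dot w_\fX$, for $\fX=\cH(\alpha)$, as a sum of terms
\[
\kappa\prod_iw_{\fC_i}\cdot\Big(1+s\sum_ic(\fC_i)\Big).
\]
Adding or subtracting the identity from Proposition \ref{known}(2) shows that the same holds for a parity locus, with the sum restricted to the terms whose parities add up correctly.

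By \eqref{hyp}, the hyperelliptic component of $\cH(g-1,g-1)$ accounts for exactly those terms in which $p\le2$, $a'=a''$, and all $\fC_i$ are hyperelliptic. When $g$ is odd, these terms have the parity of that component. We may therefore subtract them, which treats the remaining cases.

To find a term with $p\ge2$ for $\cH^{\odd}(2,2)$, take three tori. In every other case, take a torus and a component of genus $g-1$ of the required parity, chosen nonhyperelliptic if the subtraction was made. Such a component exists by \cite{KZ}.
\end{proof}

\subsection{Formulas for Three Families}

At $t=0$, Lagrange inversion in Section \ref{gen} gives $\log(Z/y)=-\xi(y^{-2})$ and $[z^{-N}]E=-N^{-1}[y^{-1}]Z^N$. This recovers the formula of \cite{S1} for the minimal stratum,
\begin{equation}\label{minimal}
w(2g-1;x)=\sum_{r=1}^g\frac{(-N)^{r-1}}{r!\,N!}\,[u^g]\xi^r,\qquad N=2g-1.
\end{equation}

Let $d=4$ for the family $\alpha=(1^{2g-2})$ and $d=3$ for the family $\alpha=(2^{g-1})$, so that $N=d(g-1)$. Write $w_g$ for the polynomial $w(k;x)$ in genus $g$, with $w_1=x_1$, and set
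\[
f_h=\frac{(d(h-1)+1)!}{((d-2)(h-1))!},\qquad\varphi(u)=\sum_{h\ge1}f_hx_hu^h,\qquad\Theta(T)=\sum_{h\ge1}f_hw_hT^h .
\]
For $d=4$, the following is a form of the inversion formula in \cite{CMZ}.

\begin{lem}
For both families,
\begin{equation}\label{family}
f_gw_g=-\frac{[u^g](1-d\varphi)^{N+2}}{d\,(N+2)}.
\end{equation}
For $d=4$, we also have
\begin{equation}\label{positive}
f_gx_g=\frac{[T^g](1+8\Theta)^{2g-1/2}}{4\,(4g-1)}.
\end{equation}
\end{lem}

\begin{proof}
Set all $t_j$ to zero except $t=t_2$ if $d=4$, or $t=t_3$ if $d=3$. Put $T=t^{d-2}$, $a=\partial_1F_1$ and $L=1+d(d-2)\Theta$. By Lemma \ref{identify}, $\Theta=Ta$. Also $\langle\Pi\rangle=0$ and $\langle\Pi^2\rangle=2a$.

If $d=4$, then $\Phi_2(E)=\Pi^2-2a$, so \eqref{string} gives $1-2t\Pi=(L-4tE)^{1/2}$. Taking constant terms and using \eqref{hj}, we obtain $L^{-1/2}=1-4\varphi(TL^{-2})$.

If $d=3$, then $\partial_1F_2=0$ by parity. Hence $\Phi_3(E)=\Pi^3-3a\Pi$ and $E=L\Pi-t\Pi^3$. Inverting this cubic gives
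\[
\Pi^2=2\sum_{h\ge1}\frac{f_h}{(2h)!}\,t^{h-1}L^{1-3h}E^{2h}.
\]
Taking constant terms yields $\Theta=L\varphi(TL^{-3})$, that is, $L^{-1}=1-3\varphi(TL^{-3})$.

In both cases, $u=TL^{-d/(d-2)}$ satisfies $u=T(1-d\varphi(u))^d$ and $L=(1-d\varphi(u))^{2-d}$. Lagrange inversion for $[T^g]L$ gives \eqref{family}. For $d=4$, Lagrange inversion for $[u^g]L^{-1/2}$, using $T=uL(T)^2$, gives \eqref{positive}.
\end{proof}

Evaluating the finite sums \eqref{minimal} and \eqref{family} at $x(s)$ and $\tilde x(s)$, and subtracting \eqref{hyp} where needed, gives the following values of $c$, accurate to within $10^{-4}$. These genera lie in the range computed exactly in \cite{EZ}.
\[
\begin{array}{l|ccccccc}
g&3&4&5&6&7&8&9\\\hline
\cH^{\odd}(2g-2)&.3648&.3908&.4165&.4385&.4522&.4611&.4670\\
\cH^{\even}(2g-2)&-&.4342&.4503&.4560&.4610&.4654&.4692\\
\cH^{\odd}(2^{g-1})&.3715&.4053&.4350&.4540&.4654&.4724&.4769\\
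\cH^{\even}(2^{g-1})&-&.4701&.4698&.4715&.4740&.4766&.4790\\
\cH(1^{2g-2})&.4234&.4485&.4631&.4718&.4772&.4809&.4835
\end{array}
\]
The same formulas give $c(\cH^{\odd}(6))=\frac{27}{7\pi^2}$ exactly, as well as $w_{\cH(16)}=1.80\ldots$ and $c(\cH(16))=0.468\ldots$. For larger genera we use the following bounds.

\begin{prop}\label{explicit}
Let $g\ge10$.
\begin{enumerate}
\item For $\alpha=(2g-2)$ and $\alpha=(2^{g-1})$, the differences $\Delta=w_{\cH^-}-w_{\cH^+}$ and $\dot\Delta=\dot w_{\cH^-}-\dot w_{\cH^+}$ satisfy $2^{1-g}<\Delta<2^{2-g}$ and $0\le\dot\Delta\le\Delta/3$.
\item For the whole stratum $\cH(2g-2)$, we have $w\ge1.73$ and $w-2\dot w\le1.44/g$. In particular, $c>0.45$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{bounds} assuming Proposition \ref{explicit}]
\emph{Step 1: the minimal stratum.} Let $g\ge10$, and let $w,\dot w,c$ refer to $\cH(2g-2)$. For each parity,
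\[
2w_{\cH^{\even/\odd}}=w\mp\Delta-2\theta,\qquad2\dot w_{\cH^{\even/\odd}}=\dot w\mp\dot\Delta-2\dot\theta .
\]
Here $\theta$ and $\dot\theta$ either vanish or are the hyperelliptic contributions, so they lie in $[0,10^{-4}2^{-g}]$. We have $c\Delta-\dot\Delta\ge(c-\frac13)2^{1-g}>2|c\theta-\dot\theta|$, and therefore
\[
c(\cH^{\odd}(2g-2))<c<c(\cH^{\even}(2g-2)).
\]
Moreover,
\[
\frac12-c(\cH^{\odd}(2g-2))\le\frac{1.44/g+4.001\cdot2^{-g}}{2\cdot1.73}<\frac{0.43}g .
\]
Combining this with the table, we conclude for all $g\ge3$ that $\frac12-c(\cH^{\odd}(2g-2))\le C_0/g$, with equality only for $g=4$.

Every component of a minimal stratum, and every hyperelliptic component, thus has $c>\frac14$. By Lemma \ref{average} and induction on $n$, the same is true of every component of every stratum. Hence \emph{every term with $p\ge2$ in Lemma \ref{average} exceeds $\frac12$}.

\emph{Step 2: whole strata.} Let $c^*=c(\cH(1^{2g-2}))$. The coefficients $\binom{2g-1/2}r$ are positive for $r\le g$. Evaluating \eqref{positive} at $x(s)$ therefore shows that $\fz_{g-1}/(2\fz_g)$ is an average, with positive weights, of $c^*$ and of sums of two or more area constants. The average is less than $\frac12$ and these sums exceed $\frac12$. Hence $c^*<\frac12$.

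By Lemma \ref{average}, if a whole stratum or parity locus $\fX$ has $c(\fX)<\frac12$, then $c(\fX')<c(\fX)$. Every stratum arises from the principal one by merging zeros. So merging strictly decreases $c$ on whole strata, and $c(\cH(\alpha))\le c^*<\frac12$ for all $\alpha$.

\emph{Step 3: the minimum.} Put $c_*=c(\cH^{\odd}(2g-2))$, which is less than $\frac12$ by the table and Steps 1 and 2. The even component of the minimal stratum and both hyperelliptic components have $c>c_*$. For a nonhyperelliptic component with $n\ge2$, argue by induction on $n$. In Lemma \ref{average}, the terms with $p=1$ are at least $c_*$, and those with $p\ge2$, of which there is at least one, exceed $\frac12$. Hence $c>c_*$. With Step 1, this proves the statements about the minimum and about $C_0$.

\emph{Step 4: the components of $\cH(2^{g-1})$.} Let $g\ge10$, and put $e(\cH)=c^*w_\cH-\dot w_\cH$. This vanishes on the principal stratum. If $\cH'$ is obtained from $\cH$ by merging two simple zeros, then \eqref{rec} gives
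\[
e(\cH')-e(\cH)=\sum_{p=2}\kappa\,w_{\cH_1}w_{\cH_2}\big(c(\cH_1)+c(\cH_2)-c^*\big),
\]
where $\cH_1,\cH_2$ are the pieces. All terms are positive. We keep the two in which one piece is the torus $(1)$; their weights $\kappa$ sum to $1/((N-1)(N-2))\ge1/(16g^2)$. The torus has $w=\pi^2/6$ and $c=3/\pi^2$.

The other piece has genus $g-1\ge9$. Merging zeros decreases $w$ by \eqref{rec}, and it decreases $c$ by Step 2. So this piece has $w\ge1.73$ and $c>0.45$. After $g-1$ merges we obtain
\[
e(\cH(2^{g-1}))\ge(g-1)\,\frac{1.64\cdot1.73\cdot0.25}{16g^2}>2^{1-g}.
\]
On the other hand, $0\le c^*\Delta-\dot\Delta\le2^{1-g}$. Therefore
\[
2\big(c^*w_{\cH^\pm}-\dot w_{\cH^\pm}\big)=e(\cH(2^{g-1}))\mp(c^*\Delta-\dot\Delta)>0,
\]
and both components of $\cH(2^{g-1})$ have $c<c^*$.

\emph{Step 5: the maximum.} By Step 4 and the table, the nonhyperelliptic components of $\cH(2^{g-1})$ have $c<\frac12$ for all $g\ge3$. By Step 2, merging zeros then strictly decreases $c$ within each of these parities. For $g\ge4$, removing a hyperelliptic component, on which $c>\frac12$, decreases $c$ further. For $g=3$, the nonhyperelliptic components are already whole strata or odd parity loci. So the maximum can be attained only on the principal stratum or on a component of $\cH(2^{g-1})$. Step 4 and the table decide between these, and show that the maximum is less than $\frac12$.
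\end{proof}

\subsection{Proof of Proposition \ref{explicit}}\label{numerics}

Let $g\ge10$, and in this subsection let $N=2g-1$. By \eqref{sigma}, the absolute values of the coefficients of degree $r$ in \eqref{minimal} sum to
\[
y_r=\frac{N^{r-1}\sigma_r(g)}{r!\,N!}\le b_r=\frac{(2.3N)^{r-1}}{r!\,(N)_{2r-2}} .
\]
We have
\[
\frac{b_{r+1}}{b_r}=\frac{2.3N}{(r+1)(N-2r+2)(N-2r+1)}.
\]
The denominator is log-concave in $r$, so checking $r=1$ and $r=g-2$ shows that this ratio is less than $\frac14$ for $1\le r\le g-2$. Also $y_g=2.3^{1-g}b_g<b_{g-1}/4$. The products $gb_2$, $gb_3$, $gb_4$ decrease with $g$. Evaluating them at $g=10$ gives
\begin{equation}\label{yr}
y_2\le\frac{0.64}g,\qquad y_3\le\frac{0.035}g,\qquad y_r\le4^{4-r}\,\frac{0.0018}g\quad(r\ge4).
\end{equation}

\begin{proof}[Proof of part (1)]
We first compare the two families. For $d=3$, the coefficient attached to a composition $(g_1,\dots,g_r)$ in \eqref{family} is the one in \eqref{minimal} multiplied by
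\begin{equation}\label{compare}
\frac{q_{g_1}\cdots q_{g_r}}{q_g}\prod_{j=1}^{r-1}\frac{3(3g-1-j)}{2g-1},\qquad q_h=\binom{3h-2}{h-1}.
\end{equation}
The ratios $q_{h+1}/q_h=4,\frac{21}4,\dots$ increase, so $q_{g_1}\cdots q_{g_r}\le q_{g-r+1}$. The $j$th factor of the product in \eqref{compare} is less than $\frac92$, and it is at most $4$ when $j=g-1$. It is therefore at most $q_{g-j+1}/q_{g-j}$. Hence \eqref{compare} lies in $(0,1]$.

Since $-3.3<\tilde x_h(0)<0$, for both families we can write $2^g\Delta=\sum_rV_r$, where $V_r$ comes from the monomials of degree $r$. Here $V_1=2\zeta(2g)\in(2,2.01)$ and $0\le V_r\le3.3^ry_r$. By \eqref{yr},
\[
\sum_{r\ge2}(r-1)V_r\le0.697+0.252+3.3^4\cdot0.00018\sum_{j\ge0}(j+3)\,0.825^j<1.9 .
\]
Thus $2<2^g\Delta<4$. Only $\tilde x_1$ depends on $s$, and $2\zeta(2)>3$. So
\[
0\le2^g\dot\Delta\le\frac13\sum_{r\ge2}rV_r\le\frac13\Big(1.9+\sum_{r\ge2}V_r\Big)\le\frac{2^g\Delta}3 .\qedhere
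\]
\end{proof}

\begin{proof}[Proof of part (2)]
Write the $r$th term of \eqref{minimal} at $x(s)$ as $(-1)^{r-1}(U_r+s\dot U_r)$ modulo $s^2$. Then $U_1=\fz_g$ and $0\le U_r\le2^ry_r$. Keeping only the even $r$ among $r\ge2$, and using \eqref{yr}, we get
\[
w\ge1.99-0.256-\tfrac43\cdot16\cdot0.00018>1.73 .
\]

Next, $w-2\dot w=\sum_r(-1)^r(2\dot U_r-U_r)$. Since $\frac12\le\fz_{h-1}/\fz_h\le1$, we have $\frac r2U_r\le2\dot U_r\le rU_r$. So the odd terms with $r\ge3$ are nonpositive. The even terms with $r\ge4$ total at most
\[
\frac{16\cdot0.0018}g\sum_{j\ge0}(2j+3)4^{-j}<\frac{0.141}g .
\]
The term $r=1$ is $\fz_g-\fz_{g-1}<0.001/g$. The term $r=2$ equals
\[
\frac1{2(2g-2)!}\sum_{i+j=g}(2i-1)!\,(2j-1)!\,\big(\fz_{i-1}\fz_j+\fz_i\fz_{j-1}-\fz_i\fz_j\big).
\]
The last factor is at most $\fz_{i-1}\fz_{j-1}$, because $(\fz_i-\fz_{i-1})(\fz_j-\fz_{j-1})\ge0$. Hence it is at most $2$ in the two outer terms and at most $4$ in the others. The factorials in the inner terms total at most $6(g-3)(2g-5)!\le0.16\,(2g-3)!$. So the term $r=2$ is at most $\frac{4.64}{4(g-1)}<\frac{1.29}g$. Adding these bounds gives $w-2\dot w\le1.44/g$.
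\end{proof}

\end{document}
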